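\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{lojasiewicz}{\L{}ojasiewicz inequality}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of no infinite spin]{A short proof of no infinite spin\\ at total collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moeckel and Montgomery proved that a planar $n$-body solution cannot spin infinitely on its way to total collision if its limiting shape is an isolated central configuration. Wang and Yu have since removed the restrictions on isolation and dimension. We give a shorter proof for total collision, also without these restrictions. Dividing the configuration by $(T-t)^{2/3}$ and passing to logarithmic time turns Newton's equations into a Euclidean system with constant negative friction. Convexity of the moment of inertia bounds the energy of this system, and one differential inequality then bounds the arclength. The only result quoted is the \L{}ojasiewicz gradient inequality at a single point. In particular, the collision asymptotics of Sundman and Chazy are not assumed.
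\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ bodies with masses $m_i>0$ occupy positions $q_i\in\R^d$, and write $q=(q_1,\dots,q_n)$. All norms and gradients on $\R^{dn}$ will refer to the mass inner product $\ip{a,b}=\sum_i m_i\,a_i\cdot b_i$. Newton's equations then read
\begin{equation}\label{eq_newton}
\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
The potential $U$ is real analytic and homogeneous of degree $-1$ on the open set $X$ of configurations with $q_i\ne q_j$ for all $i\neq j$. The energy $h=\frac12\nm{\dot q}^2-U(q)$ is conserved.

By a \emph{total collision solution} we mean a solution $q:[t_0,T)\to X$, with $T$ finite, such that $q(t)\to0$ as $t\to T$. A translation and a time reversal bring any collision of all the bodies to this form. The moment of inertia is $I=\nm{q}^2$ and the normalized configuration is $\hat q=q/\nm{q}$.

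\begin{definition}
We call $q\in X$ a \emph{central configuration} (CC) when $\nabla U(q)+\lambda q=0$ for some $\lambda>0$.
\end{definition}

Chazy \cite{Chazy} showed that every limit point of $\hat q(t)$ is a CC. Rotating a CC gives another one, so this does not force $\hat q(t)$ to converge, even if its shape does. In the plane, $\hat q(t)$ might wind forever along a circle of CCs, a behavior known as \emph{infinite spin}. To measure the winding one picks an angular variable, that is, a continuous function of $\hat q$ with values in $\R/2\pi\mathbb{Z}$ defined near the circle, such as the polar angle of $q_{n-1}-q_n$. A continuous real lift $\theta(t)$ of this function along the solution is a \emph{spin angle}.

\begin{theorem}\label{th_nospin}
For every total collision solution, $\hat q(t)$ converges to a single CC as $t\to T$. If $d=2$, every spin angle $\theta(t)$ has a finite limit.
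\end{theorem}

\noindent Chazy settled the planar case with a nondegenerate limiting CC. The main theorem of Moeckel and Montgomery \cite{MM} is the planar case in which the shape converges to a CC that is isolated modulo rotations. Their method was carried over to partial collisions, parabolic motions and higher dimensions in \cite{GSZ,WY25,PZ,YZ}. Theorem~\ref{th_nospin} as stated is due to Wang and Yu \cite{WY}, who also treat partial collisions and parabolic motions. Our contribution is the proof.

As in \cite{MM}, convergence will come from a bound on arclength. The curve to be measured is
\begin{equation}\label{eq_rescale}
x(\tau)=(T-t)^{-2/3}q(t),\qquad \tau=-\log(T-t).
\end{equation}
A prime will denote $d/d\tau$, and $\tau_0$ the value of $\tau$ at $t_0$.

\begin{theorem}\label{th_length}
For every total collision solution, the curve $(x(\tau),x'(\tau))$, $\tau\ge\tau_0$, has finite arclength. It converges to $(x_*,0)$, where $x_*\in X$ is a CC with $\lambda=2/9$.
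\end{theorem}

\noindent This also contains the finite arclength theorem of \cite{MM}, as we check at the end.

The proof in \cite{MM} uses rotation reduction, McGehee's blow-up \cite{McGehee}, a center manifold and the center-stable foliation. The simplest earlier proof we know of is that of \cite{WY}, which discards the reduction and the invariant manifolds, as we do. Specialized to total collision, it starts by quoting Sundman's estimates. It then passes to McGehee's variables, obtaining a covariant equation on a sphere with variable friction, and shows that the limit set consists of CCs. Finally it makes the \L{}ojasiewicz inequality uniform near that set and applies it to a deformed energy of the type introduced by Haraux and Jendoubi \cite{HJ,BBJ}.

Two observations shorten this route. First, in the variables \eqref{eq_rescale} the equation is Euclidean, the friction is constant and the potential has compact sublevel sets. All the a priori control we need then follows from the convexity of $I$, in place of Sundman's estimates. Second, because the friction is negative, the potential dominates the decreasing energy. The \L{}ojasiewicz inequality at one limit point therefore controls the energy itself, and no deformation is needed. We do not even need to know in advance that the limit point is a CC.

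Several ingredients are borrowed. The variables \eqref{eq_rescale} are classical; see Siegel \cite{Siegel} and Wintner \cite{Wintner}. Lemma~\ref{lemma_rest} is a form of Barb\u{a}lat's lemma \cite{Barbalat}. The quantity differentiated in Lemma~\ref{lemma_length} is the cross term of \cite{HJ} divided by the norm of the gradient, and the closing trapping argument is \L{}ojasiewicz's \cite{Loj84}. Applying his inequality to infinite spin is the idea of \cite{MM}, and applying it in logarithmic variables to prove uniqueness of a blow-up limit goes back to Simon \cite{Simon}.

\section{Rescaled $n$-Body Problem and Its Energy}

Fix a total collision solution. Put $\sigma=T-t$ and $v=x'$. Since $d/d\tau=\sigma\,d/dt$, we have
\begin{equation}\label{eq_v}
v=\tfrac23x+\sigma^{1/3}\dot q.
\end{equation}
Differentiating again and using $\sigma^{4/3}\nabla U(q)=\nabla U(x)$ gives $v'=\frac23v-\frac13(v-\frac23x)+\nabla U(x)$. Thus Newton's equations become
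\begin{equation}\label{eq_rescaled}
x'=v,\qquad v'=\tfrac13v+\nabla V(x),\qquad\text{where}\quad V(x)=U(x)+\tfrac19\nm{x}^2.
\end{equation}
The critical points of $V$ are the CCs with $\lambda=2/9$. An upper bound on $V$ bounds $\nm{x}$ from above and the mutual distances from below, so the sublevel sets of $V$ are compact subsets of $X$.

Define the rescaled energy by $E=V(x)-\frac12\nm{v}^2$. By \eqref{eq_rescaled},
\begin{equation}\label{eq_E}
E'=-\tfrac13\nm{v}^2.
\end{equation}
The hypothesis $q(t)\to0$ is used only to stop $E$ from decreasing without bound.

\begin{lemma}\label{lemma_energy}
The energy $E$ has a finite limit as $\tau\to\infty$, and $\int_{\tau_0}^\infty\nm{v}^2\,d\tau<\infty$.
\end{lemma}

\begin{proof}
Homogeneity gives $\ip{q,\nabla U(q)}=-U(q)$, and hence the Lagrange--Jacobi identity $\ddot I=2\nm{\dot q}^2-2U(q)=2U(q)+4h$. As $U(q(t))\to\infty$, the function $I(t)$ is convex near $T$. It lies above its tangent lines and tends to $0$, so $I+\sigma\dot I\le0$ near $T$. Substituting \eqref{eq_v} and $U(x)=\sigma^{2/3}U(q)$ into the definition of $E$, we find that near $T$
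\[
E=-h\sigma^{2/3}-\tfrac19\sigma^{-4/3}\bigl(I+3\sigma\dot I\bigr)
\ \ge\ -h\sigma^{2/3}+\tfrac29\sigma^{-4/3}I\ \ge\ -h\sigma^{2/3}.
\]
So $E$ is bounded below, and both claims follow from \eqref{eq_E}.
\end{proof}

\begin{lemma}\label{lemma_rest}
The velocity $v(\tau)$ tends to $0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
At times when $\nm{v}\le1$ we have $V(x)\le E(\tau_0)+\frac12$. At those times $x$ lies in a fixed compact subset of $X$, so \eqref{eq_rescaled} gives $\nm{v'}\le A$ for a constant $A>0$. Let $0<\epsilon\le1$ and suppose $\nm{v(a)}\ge\epsilon$. The speed needs time at least $\epsilon/(2A)$ to fall from $\epsilon$ to $\epsilon/2$, so $\int_a^\infty\nm{v}^2\,d\tau\ge\epsilon^3/(8A)$. By Lemma~\ref{lemma_energy} this is impossible for large $a$.
\end{proof}

It follows that $V(x(\tau))$ has the same finite limit as $E$. Hence $x(\tau)$ stays in a compact subset of $X$ and has a limit point $x_*\in X$ as $\tau\to\infty$. From now on we subtract the constant $V(x_*)$ from both $V$ and $E$, which affects neither \eqref{eq_rescaled} nor \eqref{eq_E}. Then $V(x_*)=0$, the energy decreases to $0$, and
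\begin{equation}\label{eq_order}
0\le E\le V(x).
\end{equation}

\section{Arclength Near a Limit Point}

Here is the one result that we quote \cite{Loj65}.

\begin{lojasiewicz}
Let $V$ be real analytic near a point $x_*$ of a Euclidean space, with $V(x_*)=0$. There are a closed ball $B$ of positive radius centered at $x_*$ and constants $c>0$, $0<\alpha<1$ such that $\nm{\nabla V(y)}\ge c\,|V(y)|^{\alpha}$ for all $y\in B$.
\end{lojasiewicz}

\noindent The inequality is usually stated at a critical point. At any other point it holds by continuity.

Take such a ball $B\subset X$ for our $V$ and $x_*$, and write $g(\tau)=\nabla V(x(\tau))$. By \eqref{eq_order},
\begin{equation}\label{eq_Loj}
\nm{g}\ge cE^{\alpha}\qquad\text{whenever }x(\tau)\in B.
\end{equation}
To turn this into a bound on length, we follow the component of the velocity in the direction of $g$.

\begin{lemma}\label{lemma_length}
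There is a constant $C$ such that, if $x(\tau)\in B$ and $E(\tau)>0$ for $a\le\tau\le b$, then
\begin{equation}\label{eq_length}
\int_a^b\bigl(\nm{v}+\tfrac13\nm{g}\bigr)\,d\tau\le\nm{v(a)}+\nm{v(b)}+CE(a)^{1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_Loj}, the unit vector $u=g/\nm{g}$ is defined on $[a,b]$. Its derivative is the component of $g'/\nm{g}$ orthogonal to $u$. So $\nm{u'}\le M\nm{v}/\nm{g}$, where $M$ bounds the Hessian of $V$ on $B$. Since $v'=g+\frac13v$,
\[
\ip{u,v}'\ \ge\ \nm{g}-\tfrac13\nm{v}-M\frac{\nm{v}^2}{\nm{g}}.
\]
Apply the elementary inequality $\nm{g}\ge2\nm{v}-\nm{v}^2/\nm{g}$ to two thirds of the first term on the right. This yields
\[
\nm{v}+\tfrac13\nm{g}\ \le\ \ip{u,v}'+(M+1)\frac{\nm{v}^2}{\nm{g}}.
\]
By \eqref{eq_E} and \eqref{eq_Loj},
\[
\frac{\nm{v}^2}{\nm{g}}\ \le\ \frac{-3E'}{cE^{\alpha}}\ =\ -\frac{3}{c(1-\alpha)}\bigl(E^{1-\alpha}\bigr)'.
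\]
Integrate over $[a,b]$, using $|\ip{u,v}|\le\nm{v}$ and $E(b)>0$.
\end{proof}

\section{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{th_length}]
We claim that $\nm{v}$ and $\nm{g}$ are integrable on $[\tau_0,\infty)$. If $E$ vanishes at some time, it vanishes from then on. Then so do $v$ and $g=v'-\frac13v$, and the claim is clear.

Otherwise $E>0$ at all times. Let $\delta$ be the radius of $B$. Since $v\to0$, $E\to0$ and $x_*$ is a limit point, we can choose $a$ such that $\nm{x(a)-x_*}<\delta/2$ and the right side of \eqref{eq_length} is less than $\delta/2$ for every $b\ge a$. To reach the boundary of $B$ after time $a$, the curve $x$ would have to travel farther than $\delta/2$ within $B$, which Lemma~\ref{lemma_length} forbids. So \eqref{eq_length} holds for every $b\ge a$, and the claim follows.

Since $x'=v$ and $v'=\frac13v+g$, the curve $(x,v)$ has finite arclength. It therefore converges, necessarily to $(x_*,0)$. Finally, $g$ is integrable and tends to $\nabla V(x_*)$, so $\nabla V(x_*)=0$.
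\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_nospin}]
As $x_*\in X$, we have $x_*\ne0$. Thus $\hat q=x/\nm{x}$ converges to $x_*/\nm{x_*}$, which is a CC by homogeneity. If $d=2$, an angular variable has a continuous real branch near this point. For $t$ close to $T$, the spin angle differs from the value of that branch at $\hat q(t)$ by a fixed multiple of $2\pi$. So $\theta(t)$ converges.
\end{proof}

To recover the arclength theorem of \cite{MM}, note that McGehee's size, normalized configuration and rescaled velocity are
\[
r=\nm{q}=e^{-2\tau/3}\nm{x},\qquad \hat q=\frac{x}{\nm{x}},\qquad \sqrt r\,\dot q=\nm{x}^{1/2}\bigl(v-\tfrac23x\bigr).
\]
These are smooth functions of $(e^{-2\tau/3},x,v)$ near $(0,x_*,0)$, and for $d=2$ so are their images under rotation reduction. Smooth maps are locally Lipschitz, and arclength does not depend on the time parameter. By Theorem~\ref{th_length}, the blown-up reduced orbit has finite arclength in any smooth Riemannian metric. In particular, the shape curve has finite Fubini--Study length.

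\end{document}
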